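\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\reals}{{\bf R}}
\newcommand{\complexes}{{\bf C}}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\avg}{{\mathcal M}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title{A short proof of uniqueness for nonsmooth higher-order
perturbations of a polyharmonic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brown, Faraco and Gauthier proved that a higher-order perturbation of
$(-\Delta)^m$ with coefficients in certain Sobolev spaces of negative order
is determined by boundary data. We give a short, self-contained proof of
their theorem for its full range of parameters. Solutions are constructed
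with one explicit Fourier multiplier, and the coefficients are recovered from
the mean value property of a polynomial in one complex variable. No tensor
algebra or ray transform is needed.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\reals^d$, $d\geq3$, be a bounded domain with smooth
boundary and let $m\geq2$. This note concerns the inverse boundary value
problem for the operator
\begin{equation}\label{e:Op}
L=(-\Delta)^m+Q,\qquad Q=\sum_{|\alpha|\leq k_0}A_\alpha D^\alpha ,
\end{equation}
whose coefficients are distributions supported in $\bar\Omega$. We give a new
proof of the following theorem of Brown, Faraco and Gauthier \cite{BFG}. The
function spaces and weak solutions are defined in section~\ref{s:notation}.

\begin{theorem}\label{t:Main}
Suppose that the integer $k_0\geq0$ and the real numbers $s$ and $p$ satisfy
\begin{equation}\label{e:range}
\frac m2<s<\frac m2+1,\qquad s+k_0\leq m,\qquad p\geq 2,\qquad
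\frac1p<\frac{m-s}d .
\end{equation}
For $\ell=1,2$, let $L_\ell=(-\Delta)^m+Q_\ell$ have the form \eqref{e:Op}
with coefficients $A_{\ell,\alpha}\in\tilde W^{|\alpha|-s,p}(\Omega)$.
Suppose that the two operators have equal bilinear forms, in the sense that
\begin{equation}\label{e:form}
\langle (Q_1-Q_2)u_1,u_2\rangle=0
\end{equation}
for all weak solutions $u_1,u_2\in W^{m,2}(\Omega)$ of $L_1u_1=0$ and
$L_2^tu_2=0$. Then $A_{1,\alpha}=A_{2,\alpha}$ for every $\alpha$.
\end{theorem}

The theorem is stated in \cite{BFG} in two cases, with the same conditions on
$p$. Both satisfy \eqref{e:range}:
\begin{center}
\begin{tabular}{llll}
(a) & $k_0=\lfloor m/2\rfloor-1$, & $(m+1)/2<s<m/2+1$, & so $s+k_0<m$;\\
(b) & $m$ odd, $k_0=(m-1)/2$, & $s=(m+1)/2$, & so $s+k_0=m$.
\end{tabular}
\end{center}
There the terms of order $k$ are written using a symmetric tensor $A^{(k)}$.
We use ordinary multiindices, so our $A_\alpha$ is $k!/\alpha!$ times the
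corresponding entry of $A^{(k)}$.

Uniqueness for first order perturbations of the polyharmonic operator is due
to Krupchyk, Lassas and Uhlmann \cite{KLU}. They use complex geometrical
optics (CGO) solutions, as in the work of Sylvester and Uhlmann \cite{SU},
and exploit the larger supply of amplitudes that is available when $m\geq2$.
Assylbekov \cite{A} and Assylbekov and Iyer \cite{AI} allow coefficients of
negative order with $s<m/2$. Brown and Gauthier \cite{BG} reach $s<m/2+1$ by
adapting the spaces and the averaging method which Haberman and Tataru
\cite{HT} introduced for the Calder\'on problem. (As explained in \cite{BFG},
that result requires $m\geq4$ if a first order term is present.) For smoother
coefficients, terms of order two and higher were recovered by Bhattacharyya
and Ghosh \cite{BhG} and, using momentum ray transforms, by Bhattacharyya,
Krishnan and Sahoo \cite{BKS}. Sahoo and Salo \cite{SS} apply these
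transforms to the linearized problem.

The work closest to ours is \cite{BFG}, which contains the only earlier proof
of Theorem~\ref{t:Main} that we know of and which relies on \cite{BG} for
several estimates. From \cite{HT,BG,BFG} we borrow the function spaces, the
product estimate (Proposition~\ref{p:product}) and the idea of averaging over
the complex frequency (Proposition~\ref{p:avg}). We prove what we need in
full. Polynomial amplitudes are also used in \cite{BFG}. Our argument differs
in three places.

First, the right inverse for the conjugated Laplacian in \cite{BG,BFG} is a
singular multiplier placed between two cutoff functions, and its boundedness
rests on weighted convolution estimates. We instead add to the right-hand
side a few of its translates, supported away from $\Omega$. This cancels the
singularity, and boundedness becomes a one-line pointwise inequality. The
device is in the spirit of H\"ahner's solution operator \cite{H}, which
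avoids the zeros of the symbol by an antiperiodic extension.

Second, the proof in \cite{BFG} uses averaging to select a sequence of good
frequencies and then separates the powers of the large parameter by
induction. We average the identity \eqref{e:form} itself. Its main term is a
polynomial in a complex parameter $z$, so its mean over a large annulus is
its value at $z=0$. The mean of the error tends to zero.

Third, the value at $z=0$ is enough. It shows that $Q_1-Q_2$ annihilates all
polynomials of degree less than $m$, and an operator of order less than $m$
with this property is zero. The equation we use corresponds to the case
$j=r_2=0$ of the family derived in \cite[Section 4]{BFG}. The other
equations, the structure theorem for symmetric tensors and the inductions
built on it are not needed.

Section~\ref{s:notation} fixes notation and gives the product estimate.
Section~\ref{s:CGO} contains the solvability and averaging results. We derive
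the main equation in section~\ref{s:maineqn} and deduce the theorem in
section~\ref{s:uniq}. Constants implied by $\lesssim$ may depend on the
operators and other fixed data, but never on the variables $z$, $T$, $\eta$
and $\epsilon$ that appear below.

\section{Notation}\label{s:notation}

We write $D=-i\nabla$ and $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$. The
pairing $\langle\cdot,\cdot\rangle$ is bilinear and the Fourier transform is
unitary on $L^2$. For $t\in\reals$ and $1<p<\infty$, the space
$W^{t,p}=W^{t,p}(\reals^d)$ has the norm $\|(1-\Delta)^{t/2}u\|_{L^p}$. Its
elements with support in $\bar\Omega$ form $\tilde W^{t,p}(\Omega)$, and the
restrictions of its elements to $\Omega$ form $W^{t,p}(\Omega)$. We use the
following standard facts (see \cite[Chapter 6]{BL}).
\begin{enumerate}
\item[(S1)] The spaces $W^{t,p}$ decrease as $t$ increases, Schwartz
functions are dense in them, and $D^\beta:W^{t,p}\to W^{t-|\beta|,p}$ is
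bounded.
\item[(S2)] If $t>d/p$, then $W^{t,p}$ embeds in $L^\infty$.
\item[(S3)] If $p\geq2$, multiplication by a function in $C_c^\infty$ maps
$W^{t,p}$ to $W^{t,2}$.
\end{enumerate}
The last is H\"older's inequality and the product rule when $t$ is a
nonnegative integer, and follows for other $t$ by duality and interpolation.

From now on $k_0$, $s$ and $p$ satisfy \eqref{e:range}. In particular,
$2k_0<m$. Fix an open ball $U\supset\bar\Omega$ and let $R$ be its diameter.
Let $\cQ$ be the vector space of operators
$Q=\sum_{|\alpha|\leq k_0}A_\alpha D^\alpha$ with each
$A_\alpha\in W^{|\alpha|-s,p}$ compactly supported in $U$. If $Q\in\cQ$, then
its transpose
\[
Q^tv=\sum_\alpha(-D)^\alpha(A_\alpha v)
=\sum_\alpha\sum_{\beta\leq\alpha}(-1)^{|\alpha|}\binom\alpha\beta
(D^{\alpha-\beta}A_\alpha)D^\beta v
\]
is also in $\cQ$, since $D^{\alpha-\beta}A_\alpha\in W^{|\beta|-s,p}$. We put
$L^t=(-\Delta)^m+Q^t$.

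Let $\zeta=\mu_1+i\mu_2$, where $\mu_1,\mu_2\in\reals^d$ are orthonormal. For
$z\in\complexes$ and a differential operator $M$, set
$M_z=e^{-izx\cdot\zeta}Me^{izx\cdot\zeta}$. This replaces $D$ by $D+z\zeta$.
Since $\zeta\cdot\zeta=0$,
\[
L_z=P_z(D)^m+Q_z,\qquad\text{where }P_z(\eta)=|\eta|^2+2z\,\zeta\cdot\eta .
\]
For $|z|\geq1$ we define spaces $X_z^+$ and $X_z^-$ by the norms
\[
\|u\|_{X_z^\pm}=\|w_z^{\pm m/2}\hat u\|_{L^2},\qquad
w_z(\eta)=|z|+|P_z(\eta)| .
\]
Because $w_z(\eta)=w_{-z}(-\eta)$, the bilinear pairing identifies $X_z^-$
isometrically with the dual of $X_{-z}^+$. From
$|\eta|^2\leq|P_z(\eta)|+2|z||\eta|\leq|P_z(\eta)|+2|z|^2+|\eta|^2/2$ we get
\begin{equation}\label{e:weight}
(|z|+|\eta|)^2\lesssim|z|\,w_z(\eta),\qquad\text{and hence}\qquad
\langle\eta\rangle\lesssim w_z(\eta).
\end{equation}
Thus for each fixed $z$ we have $X_z^\pm=W^{\pm m,2}$ with equivalent norms.
For $0\leq j\leq m$, \eqref{e:weight} gives
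$(|z|+|\eta|)^j\leq|z|^{j-m}(|z|+|\eta|)^m\lesssim|z|^{j-m/2}w_z^{m/2}$. By
Plancherel's theorem,
\begin{equation}\label{e:embed}
\|D^\beta(D+z\zeta)^\alpha u\|_{L^2}\lesssim
|z|^{|\alpha|+|\beta|-m/2}\|u\|_{X_z^+},\qquad|\alpha|+|\beta|\leq m .
\end{equation}

\begin{proposition}\label{p:product}
If $Q\in\cQ$, then $Q_z$ extends from the Schwartz functions to a bounded map
$X_z^+\to X_z^-$. Its norm tends to zero as $|z|\to\infty$.
\end{proposition}

\begin{proof}
It suffices to consider $Q=AD^\alpha$. Put $k=|\alpha|$ and $n=m-k\geq1$. We
claim that for each $\epsilon>0$ there are $g_\beta\in L^\infty$ with
\begin{equation}\label{e:rep}
A=\sum_{|\beta|\leq n}D^\beta g_\beta,\qquad
\|g_\beta\|_{L^\infty}\lesssim\epsilon\quad\text{for }\beta\neq0 .
\end{equation}
Choose a Schwartz function $A'$ with $\|A-A'\|_{W^{k-s,p}}\leq\epsilon$.
Expanding $(1-\Delta)^n=\sum_{|\beta|\leq n}c_\beta D^{2\beta}$, we have
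\[
A-A'=\sum_{|\beta|\leq n}D^\beta g_\beta,\qquad
g_\beta=c_\beta D^\beta(1-\Delta)^{-n}(A-A').
\]
By (S1) each $g_\beta$ has norm $\lesssim\epsilon$ in $W^{m-s,p}$, and
therefore in $L^\infty$, since $m-s>d/p$. Adding $A'$ to $g_0$ gives
\eqref{e:rep}.

Now let $u$ and $v$ be Schwartz functions. The product rule, the
Cauchy--Schwarz inequality and \eqref{e:embed} give
\begin{align*}
|\langle Q_zu,v\rangle|
&\leq\sum_{|\beta|\leq n}\|g_\beta\|_{L^\infty}
\big\|D^\beta\big(v\,(D+z\zeta)^\alpha u\big)\big\|_{L^1}\\
&\lesssim\sum_{|\beta|\leq n}\|g_\beta\|_{L^\infty}|z|^{|\beta|-n}
\|u\|_{X_z^+}\|v\|_{X_{-z}^+}.
\end{align*}
So the norm of $Q_z$ is $\lesssim\epsilon+\|g_0\|_{L^\infty}|z|^{-n}$. Let
$|z|\to\infty$ and then $\epsilon\to0$.
\end{proof}

Since the coefficients have compact support, the proposition shows that
$\langle Qu,v\rangle$ extends continuously to
$u,v\in W^{m,2}_{loc}(\reals^d)$. By density, such $u$ and $v$ satisfy
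\begin{equation}\label{e:transpose}
\langle Q(e^{izx\cdot\zeta}u),e^{-izx\cdot\zeta}v\rangle
=\langle Q_zu,v\rangle=\langle(Q^t)_{-z}v,u\rangle .
\end{equation}
If the coefficients are supported in $\bar\Omega$, then $\langle Qu,v\rangle$
depends only on the restrictions of $u$ and $v$ to $\Omega$. Indeed, as
$\partial\Omega$ is smooth, a function in $W^{m,2}$ which vanishes in
$\Omega$ is a limit of functions in
$C_c^\infty(\reals^d\setminus\bar\Omega)$. We obtain a continuous bilinear
form on $W^{m,2}(\Omega)$, which is the one in \eqref{e:form}. It coincides
with the form used in \cite{BFG}, since the two agree on smooth functions. A
weak solution of $Lu=0$ or $L^tu=0$ is a function $u\in W^{m,2}(\Omega)$
satisfying the equation in the sense of distributions in $\Omega$. By
continuity, this is the same as testing against all of $W_0^{m,2}(\Omega)$.

\section{Constructing CGO solutions}\label{s:CGO}

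The function $e^{izx\cdot\zeta}(a+\psi)$ solves $Lu=0$ precisely when
$L_z\psi=-L_za$. We first solve equations of this type and then estimate the
right-hand sides that will occur.

\begin{proposition}\label{p:solve}
Let $L=(-\Delta)^m+Q$ with $Q\in\cQ$ and let $|z|$ be sufficiently large. For
every $f\in X_z^-$ supported in $U$ there is $\psi\in X_z^+$ with
\[
L_z\psi=f\quad\text{in }U,\qquad\|\psi\|_{X_z^+}\lesssim\|f\|_{X_z^-}.
\]
\end{proposition}

\begin{proof}
The vector $\nu=\im(z\zeta)/|z|$ has length one, and
$\im P_z(\eta)=2|z|\,\nu\cdot\eta$. Define a Fourier multiplier $G$ by
\[
\widehat{Gg}(\eta)=\bigg(\frac{1-e^{iR\nu\cdot\eta}}{P_z(\eta)}\bigg)^m
\hat g(\eta).
\]
Since $|1-e^{it}|\leq\min(|t|,2)$ for real $t$, we have
\[
w_z(\eta)\,|1-e^{iR\nu\cdot\eta}|\leq R|z||\nu\cdot\eta|+2|P_z(\eta)|
\leq(R/2+2)|P_z(\eta)| .
\]
Hence $G:X_z^-\to X_z^+$ has norm at most $(R/2+2)^m$. By the binomial
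theorem,
\[
P_z(D)^mGg=g+\sum_{j=1}^m(-1)^j\binom mj\,g(\,\cdot+jR\nu).
\]
If $g$ is supported in $U$, then the translates vanish in $U$, because $U$
has diameter $R$. For such $g$ we have $P_z(D)^mGg=g$ in $U$.

By Proposition~\ref{p:product}, the operator $Q_zG$ has norm at most $1/2$ on
$X_z^-$ when $|z|$ is large. So $g+Q_zGg=f$ has a solution with
$\|g\|_{X_z^-}\leq2\|f\|_{X_z^-}$. As $f$ and the coefficients of $Q$ are
supported in $U$, so is $g=f-Q_zGg$. We take $\psi=Gg$.
\end{proof}

For $T\geq1$, let $\avg_T$ denote the mean value in $z$, with respect to
area, over the annulus $\{z\in\complexes:T\leq|z|\leq2T\}$. We will use the
inequality
\begin{equation}\label{e:affine}
\avg_T\big(|b+cz|^{-\gamma}\big)\leq C_\gamma|b|^{-\gamma},\qquad
b,c\in\complexes,\quad b\neq0,\quad 0<\gamma<2 .
\end{equation}
If $4T|c|\leq|b|$, this holds because $|b+cz|\geq|b|/2$ on the annulus.
Otherwise, the annulus lies in the disc of radius $6T$ about $-b/c$.
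Integrating over that disc bounds the mean by a multiple of
$(T|c|)^{-\gamma}\leq4^\gamma|b|^{-\gamma}$.

\begin{proposition}\label{p:avg}
If $Q\in\cQ$ and $a\in C^\infty(\reals^d)$, then $Q_za\in X_z^-$ and
\[
\lim_{T\to\infty}\avg_T\big(\|Q_za\|_{X_z^-}^2\big)=0 .
\]
\end{proposition}

\begin{proof}
Expanding $(D+z\zeta)^\alpha$, we write $Q_za$ as a finite sum of terms
$z^jf$, where $f$ is a constant multiple of $A_\alpha D^\beta a$ and
$j\leq|\alpha|\leq k_0$. By (S3) and (S1),
$f\in W^{j-s,2}\subset X_z^-$. It suffices to treat one such term. Since
$|z|\leq w_z$,
\[
\avg_T\big(\|z^jf\|_{X_z^-}^2\big)\leq\int_{\reals^d}K_T(\eta)\,
|\hat f(\eta)|^2\,d\eta,\qquad K_T(\eta)=\avg_T\big(w_z(\eta)^{2j-m}\big).
\]
As $2j<m$, we have $K_T\leq T^{2j-m}\to0$. The result will follow by
dominated convergence once we show that
$K_T(\eta)\lesssim\langle\eta\rangle^{2(j-s)}$.

Put $\gamma=2s-m$ and $\delta=2(m-s-j)$, so that $m-2j=\gamma+\delta$. By
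\eqref{e:range}, $0<\gamma<2$ and $\delta\geq0$. For $|\eta|\leq1$ it is
enough that $K_T\leq1$. For $|\eta|\geq1$, we use \eqref{e:weight} and then
\eqref{e:affine} with $b=|\eta|^2$ and $c=2\zeta\cdot\eta$ to obtain
\[
K_T(\eta)\lesssim|\eta|^{-\delta}\avg_T\big(|P_z(\eta)|^{-\gamma}\big)
\lesssim|\eta|^{-\delta-2\gamma}=|\eta|^{2(j-s)}.\qedhere
\]
\end{proof}

\section{From the bilinear form to the main equation}\label{s:maineqn}

\begin{theorem}\label{t:maineqn}
Assume the hypotheses of Theorem~\ref{t:Main} and put $Q=Q_1-Q_2$. For every
polynomial $a$ of degree less than $m$ and every $\xi\in\reals^d$,
\begin{equation}\label{e:maineqn}
\langle Qa,e^{-ix\cdot\xi}\rangle=0 .
\end{equation}
\end{theorem}

\begin{proof}
Since $d\geq3$, we may choose $\zeta=\mu_1+i\mu_2$ with $\zeta\cdot\xi=0$.
Let $b(x)=e^{-ix\cdot\xi}$ and
\[
F(z)=\langle Q_za,b\rangle,\qquad z\in\complexes .
\]
Then $F$ is a polynomial in $z$, and we must show that $F(0)=0$.

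The operator $P_z(D)$ has no constant term, so it lowers the degree of a
polynomial. Thus $P_z(D)^ma=0$. We also have $P_{-z}(D)b=|\xi|^2b$. Choose
$\chi\in C_c^\infty(U)$ equal to one on $\Omega$ and set
$S=Q_2^t+|\xi|^{2m}\chi$, which belongs to $\cQ$. Then
\[
(L_1)_za=(Q_1)_za\quad\text{and}\quad(L_2^t)_{-z}b=S_{-z}b
\qquad\text{in }\Omega .
\]
For all large $|z|$, we apply Proposition~\ref{p:solve} to $(L_1)_z$ with
right-hand side $-(Q_1)_za$ and to $(L_2^t)_{-z}$ with right-hand side
$-S_{-z}b$. This gives weak solutions
\[
u_1=e^{izx\cdot\zeta}(a+\psi_1),\qquad u_2=e^{-izx\cdot\zeta}(b+\psi_2)
\]
of $L_1u_1=0$ and $L_2^tu_2=0$ in $\Omega$, with
\[
\|\psi_1\|_{X_z^+}\lesssim\|(Q_1)_za\|_{X_z^-},\qquad
\|\psi_2\|_{X_{-z}^+}\lesssim\|S_{-z}b\|_{X_{-z}^-}.
\]
By \eqref{e:transpose}, the hypothesis \eqref{e:form} for these solutions
reads
\[
0=F(z)+\langle Q_za,\psi_2\rangle+\langle(Q^t)_{-z}b,\psi_1\rangle
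+\langle Q_z\psi_1,\psi_2\rangle .
\]
We estimate the three pairings by duality, using Proposition~\ref{p:product}
in the last one, and find
\[
|F(z)|\lesssim\|Q_za\|_{X_z^-}^2+\|(Q_1)_za\|_{X_z^-}^2
+\|(Q^t)_{-z}b\|_{X_{-z}^-}^2+\|S_{-z}b\|_{X_{-z}^-}^2 .
\]
The operators $Q$, $Q_1$, $Q^t$ and $S$ lie in $\cQ$, and $\avg_T$ is
invariant under $z\mapsto-z$. Proposition~\ref{p:avg} therefore gives
$\avg_T(|F|)\to0$ as $T\to\infty$. On the other hand, $\avg_T(z^j)=0$ for
$j\geq1$, so $\avg_T(F)=F(0)$ for every $T$. Hence $F(0)=0$.
\end{proof}

\section{Uniqueness from the main equation}\label{s:uniq}

\begin{proof}[Proof of Theorem~\ref{t:Main}]
Write $Q=Q_1-Q_2=\sum_{|\alpha|\leq k_0}A_\alpha D^\alpha$. If $a$ is a
polynomial of degree less than $m$, then \eqref{e:maineqn} says that the
compactly supported distribution $Qa$ has Fourier transform zero. Thus
$Qa=0$ in $\reals^d$. Suppose that some $A_\alpha$ is nonzero, and choose one
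with $|\alpha|$ minimal. We have $A_\beta=0$ if $|\beta|<|\alpha|$, and
$D^\beta x^\alpha=0$ if $|\beta|\geq|\alpha|$ and $\beta\neq\alpha$. Since
$|\alpha|\leq k_0<m$, it follows that
\[
0=Q(x^\alpha)=(-i)^{|\alpha|}\alpha!\,A_\alpha ,
\]
which is a contradiction.
\end{proof}

\subsection{Further questions}

Brown, Faraco and Gauthier conjecture that uniqueness continues to hold up to
$s=m$ and $k_0=m-1$. Our proof does not settle this. Apart from the
inequality $k_0<m$, the first two conditions in \eqref{e:range} are used only
in Proposition~\ref{p:avg}, where $s<m/2+1$ is the condition for
$|z|^{m-2s}$ to be locally integrable in the plane. The proof of
Theorem~\ref{t:maineqn} needs only the mean of the error terms to tend to
zero, while we estimate the mean of their absolute values. It would be
interesting to know whether cancellation in $z$ gives a larger range.

\begin{thebibliography}{99}

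\bibitem{A} Y.M.~Assylbekov.
Inverse problems for the perturbed polyharmonic operator with coefficients in
Sobolev spaces with non-positive order.
{\em Inverse Problems}, 32:105009, 2016. Corrigendum, 33:099501, 2017.

\bibitem{AI} Y.M.~Assylbekov and K.~Iyer.
Determining rough first order perturbations of the polyharmonic operator.
{\em Inverse Probl. Imaging}, 13:1045--1066, 2019.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om.
{\em Interpolation spaces. An introduction}. Springer, 1976.

\bibitem{BhG} S.~Bhattacharyya and T.~Ghosh.
Inverse boundary value problem of determining up to a second order tensor
appear in the lower order perturbation of a polyharmonic operator.
{\em J. Fourier Anal. Appl.}, 25:661--683, 2019.

\bibitem{BKS} S.~Bhattacharyya, V.P.~Krishnan, and S.K.~Sahoo.
Momentum ray transforms and a partial data inverse problem for a polyharmonic
operator. {\em SIAM J. Math. Anal.}, 55:4000--4038, 2023.

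\bibitem{BFG} R.M.~Brown, D.~Faraco, and L.D.~Gauthier.
Recovering nonsmooth coefficients for higher-order perturbations of a
polyharmonic operator. arXiv:2501.01858, version dated 17 April 2026.

\bibitem{BG} R.M.~Brown and L.D.~Gauthier.
Inverse boundary value problems for polyharmonic operators with non-smooth
coefficients. {\em Inverse Probl. Imaging}, 16:943--966, 2022.

\bibitem{HT} B.~Haberman and D.~Tataru.
Uniqueness in Calder\'on's problem with Lipschitz conductivities.
{\em Duke Math. J.}, 162:497--516, 2013.

\bibitem{H} P.~H\"ahner.
A periodic Faddeev-type solution operator.
{\em J. Differential Equations}, 128:300--308, 1996.

\bibitem{KLU} K.~Krupchyk, M.~Lassas, and G.~Uhlmann.
Inverse boundary value problems for the perturbed polyharmonic operator.
{\em Trans. Amer. Math. Soc.}, 366:95--112, 2014.

\bibitem{SS} S.K.~Sahoo and M.~Salo.
The linearized Calder\'on problem for polyharmonic operators.
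{\em J. Differential Equations}, 360:407--451, 2023.

\bibitem{SU} J.~Sylvester and G.~Uhlmann.
A global uniqueness theorem for an inverse boundary value problem.
{\em Ann. of Math. (2)}, 125:153--169, 1987.

\end{thebibliography}

\medskip
\end{document}
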